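\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=3cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Ha}{H_{\mathrm{aff}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title[Weingarten surfaces with constant affine mean curvature]{Thomsen surfaces and Weingarten surfaces\\ with constant affine mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

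\begin{abstract}
A Thomsen surface has zero mean curvature and zero affine mean curvature.
We replace the first condition by an arbitrary Weingarten relation, and allow any constant in the second.
We prove that such a surface, in Euclidean or Minkowski $3$-space and of either causal type, is locally on a dense open set a helicoidal surface, a Thomsen surface or a B-scroll.
For linear Weingarten relations, in particular for constant mean curvature, only Thomsen surfaces, totally umbilic surfaces and B-scrolls remain.
We also correct the known relationship between timelike Thomsen surfaces and timelike minimal surfaces with planar curvature lines.
\end{abstract}

\maketitle

\section{Introduction}
In 1923, Thomsen \cite{thomsen} determined the minimal surfaces in $\mathbb{R}^3$ whose affine mean curvature $\Ha$ also vanishes: they are the conjugates of the minimal surfaces with planar curvature lines (see also \cite{bvh}).
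In Minkowski space $\mathbb{R}^{2,1}$, the spacelike case was treated by Manhart \cite{manhart15}, and the timelike case by Magid \cite{magid}, who relied on \cite{manhart85}; the affine geometry of these minimal surfaces is studied further in \cite{manhart07}.
Akamine, Cho and Ogata \cite{aco} then classified the timelike minimal surfaces with planar curvature lines, and compared them with timelike Thomsen surfaces by means of the lightlike curvatures of the generating null curves.
More recent work treats isotropic space \cite{chohara}, and recovers examples from the Liouville equation \cite{cdo}.

All these results assume that the mean curvature $H$ is zero.
The natural larger class is that of \emph{Weingarten surfaces}, on which $H$ and the Gaussian curvature $K$ satisfy $dH\wedge dK=0$.
It contains every \emph{helicoidal} surface, by which we mean a surface tangent to a non-zero Killing field of the ambient space.
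Weingarten surfaces subject to a second condition have been classified in other settings, for instance ruled ones in $\mathbb{R}^{2,1}$ \cite{dk}, and Lie minimal ones for certain linear relations \cite{chpt}.
We know of no corresponding result for the affine mean curvature, even when $H$ is a non-zero constant.

In this paper, we treat every Weingarten relation and every constant value of $\Ha$.
We begin with timelike minimal surfaces, where it turns out that the identity $T=B\cup B^*$ of \cite[Theorem 4.4]{aco} has to be modified; the timelike catenoid is a counterexample (see Theorem \ref{theo:thomsen} and Remark \ref{rema:counter}).
Our main result is that, apart from helicoidal surfaces, the only Weingarten surfaces with constant $\Ha$ are Thomsen surfaces and B-scrolls (see Theorem \ref{theo:main}).
The statement is local and holds on a dense open set for smooth surfaces, and it is global for real analytic ones.
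For linear Weingarten relations we also determine the helicoidal solutions, and obtain a complete list (see Theorem \ref{theo:linear}).

The method is as follows.
For a fixed value of $K$, the compatibility conditions of our overdetermined system are polynomial in three derivatives of $K$.
A solution without symmetry forces their zero set to have positive dimension, and hence to reach infinity (Section \ref{sec:structure}).
At a suitable point at infinity the unknown Weingarten relation is governed by two Riccati equations, and the terms of the next order give an obstruction (Section \ref{sec:infinity}).
This step resembles the Kovalevskaya--Painlev\'e test of leading balances and resonances.
Surfaces with constant $H^2/K$ require a separate calculation, given in the appendix.

\section{Timelike Thomsen surfaces and planar curvature lines}
In this section we fix our conventions, and settle the case of timelike minimal surfaces.

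\subsection{Affine mean curvature}
A \emph{surface} is a smooth immersion $F$ of a connected $2$-manifold into $\mathbb{R}^3$, or a spacelike or timelike one into $\mathbb{R}^{2,1}$, with a unit normal $N$.
Changing the sign of the ambient metric if necessary, we assume $\langle N,N\rangle=1$.
Let $2H$ and $K$ be the trace and determinant of $-dN$, so that the fundamental forms satisfy $\III=2H\,\II-K\,\I$.
The affine mean curvature is defined only where $K\neq0$; we assume this throughout, and put
\[
w:=|K|^{-1/4}.
\]

\begin{fact}[see {\cite[Chapter II]{ns}}]
The affine metric is $h=w\,\II$, and the affine conormal is $wN$. If $\Box_h$ denotes the Laplacian of $h$, then $\Box_h(wN)=-2\Ha\,wN$.
\end{fact}

Since $\Box_h=w^{-1}\Box_{\II}$ and $\operatorname{tr}_{\II}\III=2H$, this equation and its normal component read
\begin{equation}\label{eq:conormal}
\Box_{\II}(wN)=-2w^2\Ha N,\qquad \Box_{\II}w=2w(H-w\Ha).
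\end{equation}
We call $F$ a \emph{Thomsen surface} if $H=\Ha=0$.

\subsection{The generating null curves}
A timelike minimal surface can be written locally as $F=\frac12(\alpha(u)+\beta(v))$ with null curves $\alpha$ and $\beta$.
We can choose $u$, $v$ and the sign of $N$ so that
\[
\I=\rho^2\,du\,dv,\qquad \II=-\tfrac12(du^2+\varsigma\,dv^2),\qquad K=-\varsigma\rho^{-4},\qquad \varsigma=\pm1 .
\]
Then $u$ and $v$ are pseudo-arclength parameters, and the \emph{lightlike curvatures} are $\kappa_\alpha(u)=\langle\alpha_{uuu},\alpha_{uuu}\rangle$ and $\kappa_\beta(v)=\langle\beta_{vvv},\beta_{vvv}\rangle$.
The conjugate surface, generated by $\alpha$ and $-\beta$, has the same lightlike curvatures and the opposite sign of $K$.

\begin{fact}[{\cite[Theorem 3.4]{aco}}]\label{fact:planar}
A timelike minimal surface with $K\neq0$ has planar curvature lines exactly when $K<0$ and $\kappa_\alpha=\kappa_\beta$ is constant.
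\end{fact}

\begin{theo}\label{theo:thomsen}
Among timelike minimal surfaces with $K\ne0$, let $T$ consist of the Thomsen surfaces, $B$ of those with planar curvature lines, $B^*$ of their conjugates, and $C$ of those with $K<0$ and constant $\kappa_\alpha=-\kappa_\beta$.
Then
\[
T=B^*\cup C,
\]
and a surface in $B$ belongs to $T$ if and only if $\kappa_\alpha=\kappa_\beta=0$.
\end{theo}

\begin{proof}
Differentiating $\alpha_{uu}=2(\rho_u/\rho)\alpha_u-N$, and using $\langle\alpha_u,N_u\rangle=1$ and $\langle N_u,N_u\rangle=0$, we get $\kappa_\alpha=-4\rho_{uu}/\rho$, as in \cite{aco}.
Likewise $\kappa_\beta=-4\rho_{vv}/\rho$, for either sign of $\varsigma$.
As $w=\rho$ and $\Box_{\II}=-2(\partial_u^2+\varsigma\partial_v^2)$, equation \eqref{eq:conormal} gives
\[
\Ha=-\frac{\kappa_\alpha(u)+\varsigma\,\kappa_\beta(v)}{4\rho}.
\]
Both claims now follow from Fact \ref{fact:planar}.
\end{proof}

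\begin{rema}\label{rema:counter}
The catenoid $(\sin y\cos x,\sin y\sin x,y)$, $0<y<\pi$, with timelike third axis lies in $B$.
It has $\rho=\sin y$ and $\kappa_\alpha=\kappa_\beta=1$, so $\Ha=-1/(2\sin y)$.
Conversely, two null helices with opposite non-zero lightlike curvatures generate, up to conjugation, a Thomsen surface outside $B\cup B^*$.
Thus neither inclusion in $T=B\cup B^*$ holds.
The reason is that Magid's equation $2\omega^4+2\omega\omega''-\frac72\omega'^2=k\omega^3$ for the angular velocity $\omega$ of a null curve means $k=2\kappa\operatorname{sgn}\omega$, whereas the proof of \cite[Proposition 4.3]{aco} takes $\omega>0$ for both curves.
Theorem \ref{theo:thomsen} also supplies the geometric meaning of $\kappa_\alpha+\kappa_\beta=0$, asked for at the end of \cite[Section 4]{aco}: either the surface or its conjugate is a Thomsen surface with $K<0$.
\end{rema}

\section{Structure equations of Weingarten surfaces}\label{sec:structure}
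From now on, $F$ is a Weingarten surface with constant $\Ha$.
We first derive its structure equations, and then turn them into a problem about a polynomial ideal.
Functions and vector fields may be complex-valued, which allows us to treat all signatures together.

\subsection{Asymptotic frames}
Take local coordinates with $\II=2\,\II_{xy}\,dx\,dy$; they are complex conjugate if $\II$ is definite.
From $\operatorname{tr}_{\II}\III=2H$ and $\det\III=K\det\II$, and from \eqref{eq:conormal},
\begin{equation}\label{eq:asym}
\III_{xy}=H\,\II_{xy},\qquad \III_{xx}\III_{yy}=(H^2-K)\II_{xy}^2,\qquad (wN)_{xy}=-w^2\Ha\,\II_{xy}N .
\end{equation}
By a \emph{B-scroll} (cf.\ \cite{graves}) we mean a timelike surface of non-zero constant mean curvature that is ruled by lightlike lines.

\begin{lemm}\label{lemm:scroll}
If $H^2\equiv K$, then $H$ is constant, and $F$ is a B-scroll near each non-umbilic point.
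\end{lemm}

\begin{proof}
Near each point of a dense open set, which contains the non-umbilic points, we may assume $\III_{xx}\equiv0$.
Pairing the last equation of \eqref{eq:asym} with $N_x$ gives $w_x\III_{xy}=0$, so $w_x=0$.
Then $H=w\Ha$ by \eqref{eq:conormal}, and $H=\pm w^{-2}$ shows that $w$ and $H$ are constant.
At a non-umbilic point $dN$ is not diagonalizable, so $F$ is timelike.
Since $\I_{xx}=0$, the $x$-curves are null, hence pregeodesic; being asymptotic as well, they are straight.
\end{proof}

Now suppose that $H^2\neq K$.
Write $wN_x=E\mathbf{e}_1$ and $wN_y=G\mathbf{e}_2$, where $\mathbf{e}_1,\mathbf{e}_1^\perp$ is a complex orthonormal frame and $\mathbf{e}_2=\cos\psi\,\mathbf{e}_1+\sin\psi\,\mathbf{e}_1^\perp$.
By \eqref{eq:asym}, $\II_{xy}=\iota EG\sin\psi$ with $\iota^4=1$, and
\begin{equation}\label{eq:tau}
\tau:=\cot\psi=\iota w^2H .
\end{equation}
With the constant $A:=-\iota\Ha$, we put
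\begin{gather*}
c=\frac{\cos\psi}{w},\qquad s=\frac{\sin\psi}{w}\neq0,\qquad m=c+Aw^3s,\\
D_1=E^{-1}\partial_x,\qquad D_2=G^{-1}\partial_y,\qquad P=D_1w,\qquad Q=D_2w .
\end{gather*}
Where $dw\ne0$, the Weingarten condition says that $\psi$ is locally a function of $w$.
A prime denotes $d/dw$.

\begin{lemm}\label{lemm:structure}
If $H^2\neq K$, then $w$ is not constant on any open set. Where $dw\neq0$, we have
\begin{gather}
[D_1,D_2]=cQD_2-cPD_1,\label{eq:comm}\\
D_2P=m+cP^2,\qquad D_1Q=m+cQ^2,\label{eq:mixed}\\
D_1P+D_2Q=n(P^2+Q^2)+2\ell PQ+k,\label{eq:gauss}
\end{gather}
where $n=-s'/s$, $\ell=c+\psi''/(2s)$ and $k=1/w+m\psi'/s$.
\end{lemm}

\begin{proof}
Let $\nabla$ be the connection of the quadric $\langle N,N\rangle=1$, and let $\varpi=\langle\nabla\mathbf{e}_1,\mathbf{e}_1^\perp\rangle$.
The last equation of \eqref{eq:asym} splits into
\[
w_{xy}=EGm,\qquad \nabla_y(E\mathbf{e}_1)=-\frac{w_x}{w}G\mathbf{e}_2,\qquad \nabla_x(G\mathbf{e}_2)=-\frac{w_y}{w}E\mathbf{e}_1 .
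\]
Hence $E_y=-cGw_x$ and $G_x=-cEw_y$, which give \eqref{eq:comm} and \eqref{eq:mixed}.
We also get $\varpi(D_1)=sQ-D_1\psi$ and $\varpi(D_2)=-sP$.
The quadric has curvature $1$, so $d\varpi(D_1,D_2)=-s/w$, and this expands to \eqref{eq:gauss}.
If $w$ were constant on an open set, then $m=0$ and $\psi$ would be constant there, so that $\varpi=0$, contradicting $s\ne0$.
\end{proof}

The vector field $\cL:=QD_1-PD_2$ is tangent to the level curves of $w$.

\begin{lemm}\label{lemm:helicoidal}
If $dw\ne0$ and $\cL P=\cL Q=0$, then locally $P$ and $Q$ are functions of $w$, and $F$ is helicoidal.
\end{lemm}

\begin{proof}
The first claim is clear.
By \eqref{eq:mixed}, $Q(P'+cQ)=P(Q'+cP)$, so $P'+cQ=\varphi P$ and $Q'+cP=\varphi Q$ for some function $\varphi(w)$.
Then $[D_1,\cL]=\varphi P\cL$ and $[D_2,\cL]=\varphi Q\cL$, so $\exp(-\int\varphi\,dw)\cL$ commutes with $D_1$ and $D_2$.
In the frame $D_1,D_2$, the coefficients of $\II$ and $\III$, and hence those of $\I$, depend only on $w$.
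Thus the real or the imaginary part of this field is a non-zero real vector field preserving $\I$ and $\II$.
By the fundamental theorem of surfaces, it comes from an ambient Killing field.
\end{proof}

\subsection{The compatibility ideal}
Since $\psi$ is only known to be smooth, we need a suitable field of coefficients.
The ring generated over $\mathbb{Q}(i,A)$ by $w^{\pm1},e^{\pm i\psi},\psi',\psi'',\dots$ is countable.
By Baire's theorem, there is a dense set of values $w_0$ such that each element of this ring is either non-zero at $w_0$ or identically zero near $w_0$.
Fix such a \emph{generic} value.
The germs at $w_0$ then generate a field of smooth germs.
Irreducible polynomials have non-zero discriminants, so by the implicit function theorem and Zorn's lemma the algebraic closure $\kk$ of this field is again a field of smooth germs, closed under differentiation.
Note that evaluation at $w_0$ is injective on $\kk$.

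By \eqref{eq:gauss}, there is a function $S$ with
\begin{equation}\label{eq:S}
D_1P=nP^2+\ell PQ+\tfrac k2+S,\qquad D_2Q=nQ^2+\ell PQ+\tfrac k2-S .
\end{equation}
Applying \eqref{eq:comm} to $P$, we find
\begin{equation}\label{eq:DS}
\begin{aligned}
D_2S={}&(\ell+3c)PS+s\tau'P^3-\bigl((\ell-c)^2+n'\bigr)P^2Q-(\ell'+n\ell)PQ^2\\
&+\bigl(m'-2nm+\tfrac12(3c-\ell)k\bigr)P-\bigl((c+\ell)m+\tfrac12k'\bigr)Q .
\end{aligned}
\end{equation}
The formula for $D_1S$ follows from the symmetry $D_1\leftrightarrow D_2$, $P\leftrightarrow Q$, $S\mapsto-S$.

We now regard $P,Q,S$ as indeterminates of degrees $1,1,2$.
Formulas \eqref{eq:mixed}, \eqref{eq:S} and \eqref{eq:DS}, with $D_1f=f'P$ and $D_2f=f'Q$ for $f\in\kk$, define two derivations of $\kk[P,Q,S]$.
They satisfy \eqref{eq:comm} on $\kk$, $P$ and $Q$, and the remaining defect
\[
\cK:=\bigl([D_1,D_2]-cQD_2+cPD_1\bigr)S
\]
has degree at most $4$.
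We call an ideal \emph{stable} if the derivations under consideration preserve it.
Let $\mathfrak{I}$ be the smallest stable ideal containing $\cK$.
Each element of $\mathfrak{I}$ vanishes on the surface near the level $w=w_0$.

\begin{fact}[\cite{seidenberg}]\label{fact:primes}
In a Noetherian ring containing $\mathbb{Q}$, the minimal primes over a stable ideal are stable.
\end{fact}

Our aim is the following proposition, whose proof is completed in Section \ref{sec:end}.

\begin{prop}\label{prop:key}
Unless $\cos\psi\equiv0$ near $w_0$, every stable prime ideal $\fp$ containing $\cK$ contains $\cL P$ and $\cL Q$.
\end{prop}

If $\fp$ is maximal, this is immediate: $\cL$ is $\kk$-linear, and $\fp$ contains $P-P_0$ and $Q-Q_0$ for some $P_0,Q_0\in\kk$.
For constant $\psi$, we show in Proposition \ref{prop:constant} that $\fp$ is always maximal.
Therefore, until the end of Section \ref{sec:infinity}, \emph{we assume that $\psi'\neq0$ and that the variety of $\fp$ has positive dimension}.

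\subsection{Stable rays}
Let $D_i^0$ be the part of $D_i$ that raises degrees by one, let $\cL^0=QD_1^0-PD_2^0$, and let $\cK^0$ be the part of $\cK$ of degree $4$.

\begin{lemm}\label{lemm:nonzero}
We have $\cK^0\ne0$.
\end{lemm}

\begin{proof}
Suppose that $\cK^0=0$.
The coefficient of $S^2$ is $2(\ell+3c)$, so $\psi''=-8cs$.
The coefficient of $P^4$ is then $(s\tau')'+3ns\tau'$, so $\tau'=C_0s^2=C_0/(w^2(1+\tau^2))$ for a constant $C_0$.
For $z=C_0/w$, these two equations give
\[
z(1+\tau^2)^2+2z^2\tau+4\tau(1+\tau^2)^3=0,\qquad z=\mathrm{const}-\tau-\tfrac13\tau^3 .
\]
As $\tau$ is not constant, we obtain a polynomial identity in $\tau$.
However, the coefficient of $\tau^7$ is $-\frac13+\frac29+4\ne0$.
\end{proof}

The top degree parts of the elements of $\fp$ generate an ideal that is stable under $D_1^0$ and $D_2^0$.
Its variety, the \emph{asymptotic cone} of $\fp$, has the same dimension as that of $\fp$.
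A \emph{ray} is a point of the weighted projective plane with coordinates $(P:Q:S)$, and it is stable if its ideal is stable under $D_1^0$ and $D_2^0$.

\begin{lemm}\label{lemm:ray}
The asymptotic cone of $\fp$ contains a stable ray with $PQ\neq0$.
\end{lemm}

\begin{proof}
If $f$ has order $j\geq1$ along $P=Q=0$, then $D_1^0f\equiv Sf_P$ and $D_2^0f\equiv-Sf_Q$ modulo $(P,Q)^j$.
Hence no non-zero stable ideal is contained in $(P,Q)$.

Take a component of the cone of positive dimension; it is stable by Fact \ref{fact:primes}.
If it is not a ray, then by Lemma \ref{lemm:nonzero} it is defined by an irreducible factor $f$ of $\cK^0$.
Since $f\notin(P,Q)$, we may take $f$ monic in $S$, of degree $1$ or $2$ in $S$.
So the projective curve $\Gamma=\{f=0\}$ is a finite cover of the line $(P:Q)$, of arithmetic genus at most $1$.
On the chart $P\neq0$, the derivations $D_i^0/P$ preserve the ideal of $\Gamma$, and therefore also its Jacobian ideal; the same applies to the chart $Q\ne0$.
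Thus any singular point of $\Gamma$ is a stable ray.

If $\Gamma$ is smooth, the vector fields $\cL^0/P^2$ and $\cL^0/Q^2$ define a section of $T\Gamma\otimes\cO(2)$.
This bundle has positive degree, so the section has a zero.
It does not vanish identically.
Indeed,
\[
P\cL^0Q-Q\cL^0P=(P^2-Q^2)S+(c-\ell)PQ(P^2+Q^2)-2nP^2Q^2
\]
would otherwise vanish at the points of $\Gamma$ with $Q=\pm P$.
This gives $n=c-\ell=0$, that is, $s'=\psi''=0$, which is impossible for $\sin\psi=sw$.
Since \eqref{eq:comm} holds on $\Gamma$, the bracket $[D_1^0/P,\cL^0/P^2]$ is a multiple of $\cL^0/P^2$.
So the ideal of the finite zero set of the section is stable, and its points are stable rays.

Finally, on a stable ray with $Q=0$ we have $0=D_2^0Q=-S$, and then $0=D_2^0S=s\tau'P^3$, a contradiction.
The case $P=0$ is symmetric.
\end{proof}

\section{Analysis of the structure equations at infinity}\label{sec:infinity}
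We now study the variety of $\fp$ near the ray of Lemma \ref{lemm:ray}.
The leading terms determine $\psi$ up to finitely many constants, and the following terms prove Proposition \ref{prop:key}.

\subsection{Two Riccati equations}
In the fraction field of $\kk[P,Q,S]/\fp$, put
\[
\mu=\frac QP,\quad \eps=\frac1{PQ},\quad \Sigma=\mu+\frac1\mu,\quad \Delta=\mu-\frac1\mu,\quad
\partial=\frac12\Bigl(\frac{D_1}P+\frac{D_2}Q\Bigr),\quad \delta=\frac12\Bigl(\frac{D_1}P-\frac{D_2}Q\Bigr).
\]
Then $\partial w=1$, $\delta=\frac12\eps\cL$, and $[\partial,\delta]=-m\eps\delta$.
Write $\theta=\log\mu$, of which only derivatives will be used, and
\[
\hat a=\partial\theta-c\Delta,\qquad \hat b=\psi'-s\Sigma .
\]
The structure equations become
\begin{gather}
\delta\eps=\hat a\eps,\qquad \partial\eps=(\delta\theta-c\Sigma-2m\eps)\eps,\label{eq:s1}\\
\partial\hat b+\delta(s\Delta)=-\Bigl(\frac sw+m\hat b\Bigr)\eps,\label{eq:s2}\\
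\partial\hat a+\delta(c\Sigma)-\delta^2\theta=-3m\hat a\eps.\label{eq:s3}
\end{gather}
Here \eqref{eq:s1} is \eqref{eq:mixed}, equation \eqref{eq:s2} is \eqref{eq:gauss} multiplied by $s\eps$, and \eqref{eq:s3} results from applying $[\partial,\delta]$ to $\log\eps$.

The ring $\kk[\mu^{\pm1},S\eps,\eps]$ is preserved by $\partial$ and $\delta$, and our ray defines in it a stable maximal ideal containing $\eps$.
Let $(\cO,\fm)$ be the completion at this ideal.
It has positive dimension, because $\eps\ne0$.
Let $\mu_0\in\kk$ be the value of $\mu$, and put $t=\log(\mu/\mu_0)\in\fm$.
In the ordinary differential equations below, $\Sigma$ and $\Delta$ stand for their values $\mu_0\pm1/\mu_0$.

Modulo $\fm$, equations \eqref{eq:s2} and \eqref{eq:s3} say that the values $a,b$ of $\hat a,\hat b$ are complex constants.
Thus
\[
\mu_0'/\mu_0=c\Delta+a,\qquad \psi'=s\Sigma+b .
\]
Equivalently, $Z_\pm:=\mu_0e^{\pm i\psi}$ solve
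\begin{equation}\label{eq:riccati}
Z'=\frac{Z^2-1}{w}+\lambda Z
\end{equation}
with $\lambda=\lambda_\pm:=a\pm ib$.
The solutions of \eqref{eq:riccati} are
\begin{equation}\label{eq:Z}
Z=\frac{C_1(1-\lambda w)e^{\lambda w}+C_2}{C_1e^{\lambda w}+C_2(1+\lambda w)}\quad(\lambda\ne0),\qquad
Z=\frac{C_1+C_2w^2}{C_1-C_2w^2}\quad(\lambda=0).
\end{equation}
In particular, we may continue all our equations analytically to complex $w$.
For $\lambda\ne0$, the only rational solutions are $1-\lambda w$ and $1/(1+\lambda w)$.
Any other solution has infinitely many zeros, by Hadamard's factorization theorem, and it approaches these two exponentially fast along half-lines on which $\operatorname{Re}\lambda w\to+\infty$ and $-\infty$, respectively.
We abbreviate
\[
\sigma:=\frac sw+mb=s\Bigl(\frac1w+b\tau+bAw^3\Bigr).
\]

\subsection{The case $\Delta=0$}
In this case the obstruction is quadratic in $t$.

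\begin{lemm}\label{lemm:delta}
We have $\mu_0\ne\pm1$.
\end{lemm}

\begin{proof}
Otherwise, changing the sign of $G$ if necessary, we have $\mu_0=1$ and $a=0$.
Since $\hat a+\frac12\Sigma S\eps\in\kk[\mu^{\pm1},\eps]$, the elements $t,\hat a,\eps$ generate $\fm$.
Give them weights $1,1,2$, and filter $\cO$ accordingly.
Then $\partial$ preserves the filtration.
By \eqref{eq:s1}, \eqref{eq:s2} and the commutation rule, $\delta$ raises it by one.
In the associated graded ring, \eqref{eq:s1}--\eqref{eq:s3} give
\[
\partial t=2ct+\hat a,\quad \partial\hat a=0,\quad \partial\eps=-2c\eps,\quad
2s\,\delta t=\partial(st^2)-\sigma\eps,\quad \delta\hat a=(\partial-2c)\delta t,
\]
and applying $\delta$ to \eqref{eq:s3} gives $\partial\delta\hat a=0$.

The graded ring is a quotient of the polynomial ring in $t,\hat a,\eps$ by a $\partial$-stable ideal, and it has positive dimension.
Take a non-zero point of its variety, evaluate it at $w_0$, and use it as the initial value for the first three equations above.
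Along the resulting solution, the generators of the ideal satisfy a linear system with zero initial data, so they vanish.
Writing $\mathcal{E}f=(f'-2cf)'$, we have found functions $\chi$ and $g$, not both zero, such that
\[
\mathcal{E}\chi=0,\qquad g'=-2cg,\qquad \mathcal{E}f=0\quad\text{for}\quad f=\frac{(s\chi^2)'}{s}-\frac\sigma s\,g .
\]

The non-constant solution $Z=e^{i\psi}$ of \eqref{eq:riccati} has a zero or pole $w_1\neq0$, which is simple.
There $s$ has a simple pole, $2c$ has residue $-1$, and $\tau=\pm i$.
So every non-zero solution of $\mathcal{E}=0$ is meromorphic at $w_1$, of order $-1$ or $2$, and $g$ has order $1$ unless $g\equiv0$.
If $\chi$ had order $-1$, then $f$ would have order $-3$.
Hence $\chi\equiv0$, or $(s\chi^2)'/s$ has order $3$.
As $f$ has neither order $3$ nor order $1$, we conclude that $g\not\equiv0$ and that $\sigma/s$ vanishes at $w_1$; that is, $1\pm ibw_1+bAw_1^4=0$.
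This leaves finitely many possibilities for $w_1$, so $Z$ is rational and $Z(0)=1$.

At $w=0$, the function $2c$ now has residue $2$.
Therefore $\chi$, $f$ and $(s\chi^2)'/s$ are $O(w)$, while $g$ has a double pole.
It follows that $\sigma/s=O(w^3)$.
But $\sigma/s=1/w$ if $b=0$, and $\sigma/s\to\pm ib/2$ if $b\ne0$.
\end{proof}

\subsection{The linearized equations}
For $\nu\in\mathbb{C}$, consider the homogeneous system
\begin{equation}\label{eq:H}
(s\Delta\chi)'=\nu s\Sigma\chi,\qquad (\chi'-c\Sigma\chi)'+\nu(c\Delta-\nu)\chi=0,
\end{equation}
and, with $\partial_w=d/dw$, the inhomogeneous system
\begin{equation}\label{eq:N}
\Delta(s\vartheta)'=\sigma,\qquad (\partial_w-c\Sigma)(\partial_w-2c\Sigma)\vartheta+a(c\Delta-a)\vartheta=-3am .
\end{equation}

\begin{lemm}\label{lemm:linear}
Either \eqref{eq:H} has a non-zero solution for some $\nu$, or $\cO=\kk[[\eps]]$ and \eqref{eq:N} has a solution.
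\end{lemm}

\begin{proof}
Modulo $\fm^2$ we have $\hat a\equiv a+\partial t-c\Sigma t$ and $\hat b\equiv b-s\Delta t$.
Let $V=\fm/(\fm^2+(\eps))$.
It is spanned by $t$ and $(\partial+\delta)t$, because $(\partial+\delta)\theta+\mu S\eps\in\kk[\mu^{\pm1},\eps]$.
The operators $\partial$ and $\delta$ commute on $V$.
The $\kk$-linear maps $\phi$ from $V$ to smooth germs that satisfy $\phi(\partial v)=\phi(v)'$ form a complex vector space of dimension $\dim_\kk V$, on which $\delta$ acts.
If $V\ne0$, take an eigenvector $\phi$ with eigenvalue $\nu$.
Then $\chi=\phi(t)$ is non-zero, and \eqref{eq:s2}, \eqref{eq:s3} give \eqref{eq:H}.

If $V=0$, then $\fm=(\eps)$, so $\cO=\kk[[\eps]]$.
Write $t\equiv\vartheta\eps$ modulo $\eps^2$.
Using \eqref{eq:s1} and $\Delta'=\Sigma(c\Delta+a)$, we see that the coefficients of $\eps$ in \eqref{eq:s2}, \eqref{eq:s3} give \eqref{eq:N}.
\end{proof}

We rewrite both systems in terms of $Z_\pm$.
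With $\xi:=\Sigma/\Delta$, we have
\begin{gather*}
2wc\Sigma=Z_++Z_-+Z_+^{-1}+Z_-^{-1},\qquad 2wc\Delta=Z_++Z_--Z_+^{-1}-Z_-^{-1},\\
2iws\Delta=Z_+-Z_-+Z_+^{-1}-Z_-^{-1},\qquad \xi=\frac{Z_+Z_-+1}{Z_+Z_--1},\qquad \tau=i\,\frac{Z_++Z_-}{Z_+-Z_-},\\
s'/s=c\Sigma+b\tau-1/w,\qquad \Delta'/\Delta=c\Sigma+a\xi .
\end{gather*}
The first equation of \eqref{eq:H} says that $\chi'-c\Sigma\chi=W_\nu\chi$, and the second then says that $\Omega_\nu\chi=0$, where
\begin{equation}\label{eq:Omega}
W_\nu=(\nu-a)\xi-3c\Sigma-b\tau+\frac1w,\qquad \Omega_\nu=W_\nu'+W_\nu^2+c\Sigma W_\nu+\nu(c\Delta-\nu).
\end{equation}
For $\eta=\Delta\vartheta$, system \eqref{eq:N} becomes
\begin{equation}\label{eq:N2}
\begin{gathered}
\eta'+(b\tau-a\xi-1/w)\eta=1/w+b\tau+bAw^3,\\
(\partial_w-2c\Sigma-a\xi)(\partial_w-3c\Sigma-a\xi)\eta+a(c\Delta-a)\eta=-3am\Delta .
\end{gathered}
\end{equation}
By \eqref{eq:riccati}, $Z_+Z_-\equiv1$ forces $a=0$, and $Z_+\equiv Z_-$ forces $b=0$.
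We omit the terms $a\xi$ if $a=0$, and the terms $b\tau$ if $b=0$.
Then \eqref{eq:N2} makes sense for \emph{every} pair of solutions of \eqref{eq:riccati}, and so does $\Omega_\nu$ unless $a=0\ne\nu$.
This will allow us to pass to limits.

\subsection{Rational solutions of the Riccati equations}
In this subsection $(Z_+,Z_-)$ is any pair of rational solutions, not both constant.
Our equations are invariant under interchanging $Z_+$ and $Z_-$, with $(b,A)\mapsto(-b,-A)$, and under $Z_\pm\mapsto1/Z_\mp$, with $(a,\nu)\mapsto(-a,-\nu)$.
Up to these symmetries there are four types:
\begin{enumerate}
\item[(i)] $Z_\pm=1-\lambda_\pm w$, with $\lambda_+\lambda_-\ne0$;
\item[(ii)] $Z_+=1-\lambda_+w$ and $Z_-=1/(1+\lambda_-w)$, with $\lambda_+\lambda_-\ne0$;
\item[(iii)] $Z_+=1-2aw$, with $ib=a\neq0$, so that $\lambda_-=0$;
\item[(iv)] $a=b=0$.
\end{enumerate}
Every rational solution other than the constant $-1$ is $1-\lambda w+O(w^2)$ at $0$.
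If $Z_\pm(0)=1$, then $c\Delta$ and $m\Delta$ are regular at $0$, while $c\Sigma$ has a simple pole with residue $2$; further, $a\xi$ (if $a\ne0$) and $b\tau$ (if $b\ne0$) have simple poles with residue $-1$.
At infinity, for type (ii) with $a\neq0$,
\begin{equation}\label{eq:inf2}
c\Sigma\to-ib,\qquad c\Delta\to-a,\qquad a\xi\to ib,\qquad b\tau\to ib .
\end{equation}
For type (iii), with $\zeta=Z_-(\infty)=\pm1$, we have up to $O(w^{-2})$
\begin{equation}\label{eq:inf3}
c\Sigma=-a+\frac{1+2\zeta}{2w},\qquad c\Delta=-a+\frac1{2w},\qquad a\xi=b\tau=a-\frac\zeta w .
\end{equation}
For type (iv) with one of $Z_\pm$ equal to $-1$, we have $c\Sigma\sim-2/w$ at infinity.

\begin{lemm}\label{lemm:rat1}
If $a\neq0$ or $\nu=0$, then $\Omega_\nu\not\equiv0$.
\end{lemm}

\begin{proof}
Suppose that $\Omega_\nu\equiv0$.
If $Z_\pm(0)=1$ and $r$ is the residue of $W_\nu$ at $0$, then $w^2\Omega_\nu\to r(r+1)$, so $r\in\{0,-1\}$.

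Let $a=\nu=0$.
If $Z_\pm(0)=1$, then $r\in\{-4,-5\}$.
Otherwise the pair has type (iv), and $\Omega_0\sim28/w^2$ at infinity.
Both are contradictions.

Let $a\neq0$, and put $d=\nu/a$.
We obtain three mutually exclusive conditions on $d$.
\begin{itemize}
\item If $Z_\pm(0)=1$, then $r\in\{-d-3,-d-4\}$. Hence $d\in\{-2,-3,-4\}$.
\item Suppose that $Z_\pm$ are finite and $Z_+Z_-=1$ at some $w_1\ne0$. There $a\xi$ has residue $1$, and $b\tau$ has residue $0$ or $1$. So $W_\nu$ has residue $r_1\in\{d-1,d-2\}$, and $(w-w_1)^2\Omega_\nu\to r_1(r_1-1)$. Hence $d\in\{1,2,3\}$.
\item At infinity, $\Omega_\nu\to-\lambda_+\lambda_-d(d+1)$ for type (ii), and $w\Omega_\nu\to-2a\zeta d(d+1)$ for type (iii), by \eqref{eq:inf2} and \eqref{eq:inf3}. Hence $d\in\{0,-1\}$ for these types.
\end{itemize}
Type (i) is subject to the first two, with $w_1=2a/(\lambda_+\lambda_-)$.
Type (iii) with $Z_-\equiv-1$ is subject to the last two, with $w_1=1/a$.
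All other pairs are subject to the first and the last.
\end{proof}

\begin{lemm}\label{lemm:rat2}
If \eqref{eq:N2} has a rational solution, then the pair has type \textup{(i)}, $a=0$ and $\sigma\equiv0$.
\end{lemm}

\begin{proof}
If $Z_\pm(0)=1$, the second equation of \eqref{eq:N2} has a regular singular point at $0$.
For $a\neq0$ its exponents are $4,5$ and its right-hand side is bounded, so $\eta=O(w^2)$.
For $a=0$ it is homogeneous with exponents $5,6$, so $\eta=O(w^5)$.
The first equation then shows that
\begin{equation}\label{eq:zero}
1/w+b\tau+bAw^3=O(w),\qquad\text{and even } O(w^4) \text{ if } a=0 .
\end{equation}
In particular $b\ne0$.

\emph{Type} (i). Here $1/w+b\tau=a$. So \eqref{eq:zero} gives $a=0$, and then $A=0$. Thus $\sigma\equiv0$.

\emph{Type} (ii). The value of $1/w+b\tau$ at $0$ is $(a^2-b^2)/(2ib)$, so $a\neq0$.
We may therefore return to \eqref{eq:N}, with the algebraic function $\vartheta=\eta/\Delta$.
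At infinity $s$, $\tau$ and $\Delta$ have finite non-zero limits, so $m=s(\tau+Aw^3)$ grows like $w^0$ or $w^3$, and $\sigma\sim bm$.
By the first equation of \eqref{eq:N}, $\vartheta$ grows at least like $wm$.
By \eqref{eq:inf2}, the second one reads $(-2\lambda_+\lambda_-+o(1))\vartheta=-3am$, a contradiction.

\emph{Type} (iii). By \eqref{eq:inf3}, $s'/s=-1/(2w)+O(w^{-2})$ and $b/(s\Delta)=-1+O(1/w)$ at infinity.
So \eqref{eq:N} gives
\[
\vartheta'-\frac{\vartheta}{2w}=-m,\qquad \vartheta'-\Bigl(\frac12+\frac{4\zeta}3\Bigr)\frac\vartheta w=-m,
\]
both up to $O(\vartheta/w^2)+O(m/w)$.
Subtracting, we get $\vartheta=O(m)$.
Then either equation gives $m=O(m/w)$, which is absurd since $m\not\equiv0$.

\emph{Type} (iv). As $b=0$, one of $Z_\pm$ is $-1$.
The first equation of \eqref{eq:N2} gives $\eta=C_0w-1$, while the non-zero solutions of the second behave like $w^{-5}$ or $w^{-6}$ at infinity.
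\end{proof}

\subsection{Passage to the limit}\label{sec:end}
We return to the pair $Z_\pm=\mu_0e^{\pm i\psi}$, for which $\Delta\not\equiv0$ by Lemma \ref{lemm:delta}.

\begin{lemm}\label{lemm:general}
System \eqref{eq:H} has no non-zero solution for any $\nu$. If \eqref{eq:N} has a solution, then $a=0$ and $\sigma\equiv0$.
\end{lemm}

\begin{proof}
By \eqref{eq:Z}, along a generic half-line the pair $(Z_+,Z_-)$ approaches exponentially fast a rational pair with the same $a,b$, not both of whose members are constant.
We call this the limit pair; a rational pair is its own limit.
If $a=0$ and our pair is not rational, then $\lambda_-=-\lambda_+\ne0$, and we choose the half-line so that the limit pair has product $1$.
It then has type (ii).

Consider a rational expression in $w,Z_+,Z_-$ whose denominator does not vanish identically on the limit pair.
If it vanishes identically on our pair, then it does so on the limit pair, where it becomes a rational function of $w$ with exponential decay.
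Thus Lemma \ref{lemm:rat1} gives $\Omega_\nu\not\equiv0$, except possibly when $a=0\neq\nu$.
In that case
\[
\Omega_\nu=\nu^2(\xi^2-1)+2\nu(\xi W_0+c\Delta)+\Omega_0 .
\]
If our pair is not rational, $\xi$ grows exponentially along the half-line, while $W_0$, $c\Delta$ and $\Omega_0$ grow at most polynomially.
If it is rational, then $\Delta'=c\Sigma\Delta$ shows that $\xi$ has a double pole, at $0$ if $Z_\pm(0)=1$ and at infinity otherwise.
In both cases $\nu^2\xi^2$ dominates the other terms.
This proves the first claim.

Write the first equation of \eqref{eq:N2} as $\eta'=U_1\eta+U_0$.
Substituting it into the second gives $\Omega_a\eta=\Psi$, for a rational expression $\Psi$ in $w,Z_\pm$.
If a solution exists, then
\[
\Omega_a\Psi'-\Omega_a'\Psi=U_1\Omega_a\Psi+U_0\Omega_a^2 .
\]
This identity passes to the limit pair.
There $\Omega_a\not\equiv0$, so $\Psi/\Omega_a$ is a rational solution of \eqref{eq:N2}.
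By Lemma \ref{lemm:rat2}, $a=0$ and the limit pair has type (i), with $\sigma\equiv0$.
By our choice of half-line, our pair is rational, and so equals its limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By Lemmata \ref{lemm:linear} and \ref{lemm:general}, we have $\cO=\kk[[\eps]]$, $a=0$ and $\sigma=0$.
Suppose that $t=\vartheta\eps^j+\cdots$ with $\vartheta\ne0$ and $j\ge1$.
Then $\hat a$ and $\hat b-b$ are $O(\eps^j)$.
So $\delta t$ and the right-hand sides of \eqref{eq:s2} and \eqref{eq:s3} are $O(\eps^{j+1})$.
The coefficients of $\eps^j$ in these equations show that $\vartheta\exp(-j\int c\Sigma\,dw)$ solves \eqref{eq:H} with $\nu=0$, contrary to Lemma \ref{lemm:general}.
Hence $t=0$ and $\hat a=0$, so that $\delta\mu=\delta\eps=0$.
Since $P^2=1/(\mu\eps)$ and $Q^2=\mu/\eps$, we get $\cL P,\cL Q\in\fp$.
\end{proof}

\section{Classification of Weingarten surfaces with constant affine mean curvature}
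We now draw the geometric conclusions, first for arbitrary relations and then for linear ones.

\subsection{Arbitrary Weingarten relations}

\begin{theo}\label{theo:main}
Let $F$ be a smooth surface in $\mathbb{R}^3$, or a smooth spacelike or timelike surface in $\mathbb{R}^{2,1}$, with $K\ne0$ and constant affine mean curvature.
Then $F$ is a Weingarten surface if and only if every point of a dense open set has a neighborhood on which $F$ is
\begin{itemize}
\item a helicoidal surface,
\item a Thomsen surface, or
\item a B-scroll.
\end{itemize}
If $F$ is a real analytic Weingarten surface, one of these alternatives holds on all of $F$.
\end{theo}

\begin{proof}
Surfaces of these three kinds satisfy $dH\wedge dK=0$, which is a closed condition.

Conversely, let $F$ be a Weingarten surface.
On the interior of $\{H^2=K\}$ we apply Lemma \ref{lemm:scroll}, noting that totally umbilic surfaces are helicoidal.
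In $\{H^2\ne K\}$, the points at which $dw\ne0$ and $w$ takes a generic value $w_0$ are dense, by Lemma \ref{lemm:structure}.
Consider such a point.
If $\cos\psi\equiv0$ near $w_0$, then $H=0$ by \eqref{eq:tau}, and $\Ha=0$ by Proposition \ref{prop:constant}.
Otherwise, by Fact \ref{fact:primes} and Proposition \ref{prop:key}, some powers of $\cL P$ and $\cL Q$ belong to $\mathfrak{I}$.
So $\cL P$ and $\cL Q$ vanish near our point, and Lemma \ref{lemm:helicoidal} applies.

Finally, each alternative is expressed by analytic identities, which propagate on a connected real analytic surface.
\end{proof}

\begin{rema}
All three alternatives occur.
Non-degenerate quadrics of revolution are helicoidal and have constant $\Ha$.
Every B-scroll has $K=H^2$, so that $\Ha=H/w$ is a non-zero constant by \eqref{eq:conormal}.
In particular, B-scrolls are absent from the list when $F$ is affine minimal, as well as when $F$ is not timelike.
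\end{rema}

\subsection{Linear Weingarten relations}
A surface is \emph{linear Weingarten} if $1$, $H$ and $K$ are linearly dependent over $\mathbb{R}$.

\begin{theo}\label{theo:linear}
A linear Weingarten surface with $K\neq0$ has constant affine mean curvature if and only if it is a Thomsen surface, or $H$ is constant and $K=H^2$.
In the latter case it is a B-scroll near every non-umbilic point.
In particular, every affine minimal linear Weingarten surface is a Thomsen surface, and the only surfaces in $\mathbb{R}^3$ with constant $H$ and $\Ha$ are Thomsen surfaces and pieces of spheres.
\end{theo}

\begin{proof}
Sufficiency follows from \eqref{eq:conormal}.
For necessity, we may suppose by Lemma \ref{lemm:scroll} that $H^2\ne K$ somewhere.
Then $K$ is not constant by Lemma \ref{lemm:structure}, so $H$ is an affine function of $K$, and $\tau=c_0w^2+c_1w^{-2}$ by \eqref{eq:tau}.
If $c_0=c_1=0$, then $F$ is a Thomsen surface by Proposition \ref{prop:constant}.

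Otherwise, Proposition \ref{prop:key} shows as above that $P$ and $Q$ are functions of $w$ on some open set.
For $X=(P+Q)^2$ and $Y=(P-Q)^2$, equations \eqref{eq:mixed} and \eqref{eq:gauss} give $XY'-YX'=4cXY$ and
\begin{align*}
X'&=(n+c+\ell)X+(n+c-\ell)Y+2k+4m,\\
Y'&=(n-c+\ell)X+(n-c-\ell)Y+2k-4m .
\end{align*}
We continue $X$ and $Y$ analytically towards $w=0$ if $c_1\neq0$, and towards $w=\infty$ if $c_1=0$.
Changing the sign of $G$ if necessary, we have $\psi\to0$.
Below, $o(1)$ denotes a function that is holomorphic and zero at the point in question.

If $c_1\ne0$, then $\psi=c_1^{-1}w^2(1+O(w^4))$, and $w(n,c,\ell,m,k)\to(-1,1,2,1,3)$. Thus
\begin{align*}
wX'&=(2+o(1))X-(2+o(1))Y+10+o(1),\\
wY'&=o(1)X-(4+o(1))Y+2+o(1).
\end{align*}
If $X\equiv0$, the first equation makes $Y$ holomorphic with $Y(0)=5$, contradicting the second.
Otherwise $(Y/X)'=4cY/X$ gives $Y=o(1)X$, and the second equation becomes $o(1)X=2+o(1)$.
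So $X$ has a pole at $0$, while the first equation gives $wX'/X\to2$, which is impossible.

If $c_1=0$, then $\psi=c_0^{-1}w^{-2}(1+O(w^{-4}))$.
Up to $O(w^{-4})$, we have $w(n,c,\ell)=(3,1,4)$, $\psi'/s=-2$ and $m=m_0+1/w$, where $m_0=A/c_0$. Thus
\begin{align*}
wX'&=(8+O(w^{-4}))X+O(w^{-4})Y+2+o(1),\\
wY'&=(6+O(w^{-4}))X-(2+o(1))Y-8m_0w-6+o(1).
\end{align*}
If $Y\equiv0$, the second equation gives $X=\frac43m_0w+1+o(1)$, contradicting the first.
Otherwise $X=O(w^{-4})Y$, and the second equation shows that $Y$ and $wY'$ are $O(w)$.
Then the first equation gives $0=2$ in the limit.
\end{proof}

\appendix
\section{Surfaces with constant angle between the asymptotic lines}
Here we treat the case of constant $\psi$, that is, of constant $H^2/K$.

\begin{prop}\label{prop:constant}
Let $\psi$ be constant, and put $\gamma=\cos\psi$.
If $\gamma=0$, then $\Ha=0$.
If $\gamma\ne0$, then every stable prime ideal containing $\cK$ is maximal.
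\end{prop}

\begin{proof}
We write $D_i$ and $S$ for $wD_i$ and $wS$, and a dot for $w\,d/dw$.
Put $M=wm=\gamma+A_1w^3$, where $A_1=A\sin\psi$, and $L=\frac12-2\gamma M$.
Since $n=k=1/w$ and $\ell=c$, the structure equations are
\begin{align*}
D_1P&=P^2+\gamma PQ+\tfrac12+S, & D_2P&=M+\gamma P^2,\\
D_1Q&=M+\gamma Q^2, & D_2Q&=Q^2+\gamma PQ+\tfrac12-S,\\
D_1S&=(4\gamma Q+P)S-PQ^2+2\gamma Q-LP, & D_2S&=(4\gamma P+Q)S+P^2Q-2\gamma P+LQ,
\end{align*}
with $[D_1,D_2]=(P+\gamma Q)D_2-(Q+\gamma P)D_1$.
Using $\dot M=3(M-\gamma)$, we find that, up to a power of $w$,
\begin{equation}\label{eq:K}
\cK=8\gamma S^2-4\gamma P^2Q^2+(1+8\gamma^2)M(P^2+Q^2)+4\gamma(7\gamma-M)PQ+M-4\gamma M^2-2\gamma .
\end{equation}

Suppose that $\gamma=0$ and $\Ha\ne0$.
Then $M\ne0$, so $P^2+Q^2=-1$ on the surface, and $D_1P+D_2Q=0$.
Differentiation gives $PD_1P=-QM$ and $QD_2Q=-PM$.
Hence $0=PQ(D_1P+D_2Q)=M$, a contradiction.

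Now let $\gamma\ne0$, so that $M\neq0$, and let $\fp\ni\cK$ be a stable prime that is not maximal.
On each component of its asymptotic cone, $S=\eta PQ$ for a constant $\eta$ with $\eta^2=\frac12$.
Applying $D_2^0$ and $D_1^0$ to this relation gives
\[
(2\gamma\eta+\tfrac32)P^2Q=(2\gamma\eta-\tfrac32)PQ^2=0 .
\]
So the cone lies in $\{PQ=S=0\}$, and $\fp$ defines a curve.
By symmetry, we may choose a branch of it on which $P\to\infty$ and $Q=o(P)$.
Expand in Puiseux series in $1/P$ over $\kk$.
Since derivations extend uniquely to algebraic extensions, we have
\[
D_1f=P\dot f+(D_1P)f_P,\qquad D_2f=Q\dot f+(M+\gamma P^2)f_P,\qquad D_1P\sim P^2 .
\]

\emph{Case} (1): $Q=q/P+o(1/P)$, where $q\in\kk$ may be zero.
The equations for $D_2Q$ and $D_1Q$ give $S\to\frac12+2\gamma q$ and $\dot q-q=M$.
Thus $q=-\gamma+C_0w+\frac12A_1w^3$ for a constant $C_0$.
The terms of order $P^2$ in \eqref{eq:K} give $\gamma^2=-\frac18$, and then those of order $P^0$ give
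\[
-8\gamma q^2+(44\gamma^2-4\gamma M)q+M-4\gamma M^2=0 .
\]
The left-hand side is a polynomial in $w$ with constant term $\gamma(1-52\gamma^2)\ne0$, a contradiction.

\emph{Case} (2): $Q\sim qP^r$, with $q\neq0$ and $-1<r<1$.
The equation for $D_2Q$ gives $S\sim\gamma(1-r)PQ$, and that for $D_2S$ then gives $\gamma^2(1-r)(r-3)=1$.
Hence
\[
8\gamma S^2-4\gamma P^2Q^2\sim4\gamma\,\frac{5-3r}{r-3}\,P^2Q^2 .
\]
In \eqref{eq:K}, only the term $(1+8\gamma^2)MP^2$ can cancel this.
So $r=0$, $\gamma^2=-\frac13$ and $M=-4\gamma q^2$.
As $D_1Q$ is bounded, $\dot q=0$; therefore $M=\gamma$, $q^2=-\frac14$ and $L=\frac76$.
For $y=S/P$ we now have $y\to\gamma q$, and
\[
D_1y=3\gamma Qy-y^2-Q^2-L+o(1)\to-\tfrac34,\qquad D_1Q\to\tfrac34\gamma,\qquad D_1(Q/P)\to-q .
\]
Applying $D_1$ to
\[
0=\cK/P^2=8\gamma y^2-4\gamma Q^2+\gamma(1+8\gamma^2)+24\gamma^2Q/P+O(P^{-2})
\]
gives $-42\gamma^2q=0$ in the limit, a contradiction.
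\end{proof}

\end{document}
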